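\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\id}{\mathds 1}
\newcommand{\Lm}{\Lambda_{m_2}^{m_1}}
\newcommand{\bL}{\boldsymbol{\Lambda}}

\title{A short proof of the capture into the double synchronous resonance in the spin-spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spin-spin model describes the rotation of two ellipsoids that attract each other while moving on Keplerian orbits. Misquero proved that, in an explicit region of parameters, its double synchronous solution survives small tidal torques and becomes asymptotically stable if the coupling is weak. That proof relies on a stability test for linear Hamiltonian systems, on Krein's theory and on an earlier capture theorem for the spin-orbit problem. We give a short proof, valid in the whole region, that needs none of the three. Parseval's identity shows that no Floquet multiplier is real, and this fact yields both the continuation and its asymptotic stability. The same computation recovers the strong linear stability of the conservative solution. In a separate complement we show that the extra smallness assumption on the coupling can be dropped, and that it is enough for one of the two bodies to dissipate.
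\end{abstract}

\textbf{Keywords:} Celestial mechanics, Spin-spin model, Floquet multipliers, Asymptotic stability, Coupled oscillators.

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

Pluto and Charon always show each other the same face: both spins have the period of the orbit. This state is called the double synchronous resonance, and tidal friction is the accepted reason why binaries end up in it. The spin-spin model was proposed in \cite{mis} as a planar setting in which this can be studied rigorously. The main result there, \cite[Theorem 3]{mis}, continues a double synchronous solution of the conservative model to an asymptotically stable solution of the dissipative one. Later, \cite{cgm} studied other resonances of the conservative model, and \cite{bcl} analyzed the equilibria of averaged equations, with and without dissipation. We know of no other proof of the theorem.

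The proof in \cite{mis} rests on three outside results. First, a Lyapunov-type test from \cite{yak} gives strong stability of the linearized conservative system. Second, Krein's theory shows that $1$ cannot be a multiplier of a strongly stable system, so that the solution can be continued. Third, Theorem 2 of \cite{misort} gives asymptotic stability when the spins are uncoupled. Our purpose is to replace all three by one elementary inequality.

\subsection{Setting of the model}\label{sub:model}

We take the equations from \cite{mis}. The orbit has period $2\pi$, eccentricity $e\in[0,1)$, semimajor axis $a$, radius $r(t)$ and true anomaly $f(t)$, with $f(0)=0$. In terms of the eccentric anomaly $u$, defined by $t=u-e\sin u$,
\begin{equation}\label{kepler}
\rho(t):=\frac{a}{r(t)}=\frac{1}{1-e\cos u},\qquad
\ddot f(t)=-\frac{2e\sqrt{1-e^2}\,\sin u}{(1-e\cos u)^4}.
\end{equation}
Both functions are analytic and $2\pi$-periodic. The first is even and the second is odd.

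Let $\theta_j$ be the rotation angle of the body $j=1,2$ and $\mathcal C_j>0$ its moment of inertia. Put $\Theta_j=2(\theta_j-f)$, $\mathcal C=\diag(\mathcal C_1,\mathcal C_2)$ and $D(t)=\rho(t)^6$. The model is
\begin{equation}\label{model}
\ddot\Theta+D(t)\diag(\delta)\,\dot\Theta+\mathcal C^{-1}F(t,\Theta)=0,
\end{equation}
where $\delta=(\delta_1,\delta_2)$ measures the tidal torques and
\begin{equation}\label{F}
F_j(t,\Theta)=\rho^3\Lambda_j\sin\Theta_j
+\rho^5\sum_{\Xi}m_j\Lm\sin(m_1\Theta_1+m_2\Theta_2)+2\mathcal C_j\ddot f .
\end{equation}
The sum runs over $\Xi=\{(m_1,m_2)\in\mathds Z^2:|m_1|+|m_2|\le2\}$. The constants satisfy $\Lambda_j>0$ and $\Lm=\Lambda_{-m_2}^{-m_1}\ge0$. We call $\bL=(\Lm)_\Xi$ the \textit{coupling}. The model is \textit{conservative} if $\delta=0$ and \textit{dissipative} if $\delta\ne0$, $\delta_j\ge0$. Its double synchronous solutions are the $2\pi$-periodic ones.

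To describe the region of parameters, let $\lambda_j=\Lambda_j/\mathcal C_j$ and
\begin{gather*}
\beta_j=\frac{1}{(1-e)^2}\sum_\Xi\left(\frac{m_j^2}{\mathcal C_j}+\frac{|m_1m_2|}{\sqrt{\mathcal C_1\mathcal C_2}}\right)\Lm,
\qquad L=\frac{\max_j(\lambda_j+\beta_j)}{(1-e)^3},\\
M=\frac{\max_j\lambda_j}{(1-e)^3}
+\frac{1}{(1-e)^5}\sum_\Xi\max\left\{\frac{|m_1|}{\mathcal C_1},\frac{|m_2|}{\mathcal C_2}\right\}\Lm
+\frac{4e\sqrt{1-e^2}}{(1-e)^4}.
\end{gather*}
The number $\beta_j$ is written $\alpha_j\Lambda_j/\mathcal C_j$ in \cite{mis}. The hypotheses of the main theorem of that paper are
\begin{gather}
\frac{\lambda_1+\lambda_2}{(1-e)^3}+\frac{1}{(1-e)^5}\sum_\Xi\left(\frac{m_1^2}{\mathcal C_1}+\frac{m_2^2}{\mathcal C_2}\right)\Lm<\frac1{\pi^2},\tag{H1}\label{H1}\\
M<\frac1{4\pi},\tag{H2}\label{H2}\\
\max_j\beta_j<\cos(2\pi^2M)\min_j\lambda_j.\tag{H3}\label{H3}
\end{gather}
They remain true if $\bL$ is replaced by $0$.

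\subsection{Setting of our approach and results}

Our Theorems \ref{th:unique}, \ref{th:linear} and \ref{th:main} are the theorems with the same numbers in \cite{mis}, under the same hypotheses. Besides elementary analysis and linear Floquet theory, we use only two textbook facts \cite{cod} about a $2\pi$-periodic solution of an analytic $2\pi$-periodic system.
\begin{enumerate}
\item[(F1)] If $1$ is not a multiplier of the variational equation, then the solution has a locally unique $2\pi$-periodic continuation with respect to the parameters, analytic in time and parameters. This is the implicit function theorem for the period map.
\item[(F2)] If all the multipliers have modulus less than $1$, then the solution is asymptotically stable.
\end{enumerate}

In Section \ref{sec:cons} we obtain the conservative solution by contraction and check that the matrix of its variational equation has eigenvalues in $(0,1/4)$. Parseval's identity then excludes real multipliers (Lemma \ref{lem:parseval}). In Section \ref{sec:dis} we use this fact twice to prove the main theorem. It excludes the multiplier $1$, and it forces the two multipliers of each uncoupled equation to have the same modulus. \textit{The complete proof of the main theorem consists of Sections \ref{sub:exist}, \ref{sub:real} and \ref{sec:dis}.} Section \ref{sub:linear} recovers linear stability, which is no longer an intermediate step. Section \ref{sec:coupling} removes the smallness assumption on the coupling, a problem left open in \cite[Section 4]{mis} for $e\ne0$.

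Several of the ingredients have a long history. The contraction argument goes back to \cite{ham}. The symmetrization by $\mathcal C^{1/2}$ and the estimates in Lemma \ref{lem:bounds} follow \cite{mis}. For a scalar damped equation, it is standard to exclude real multipliers and then apply Liouville's formula; see \cite{chenli}, where the first step is done by Sturm comparison. The conclusions about multipliers in Lemmas \ref{lem:parseval} and \ref{lem:J} belong to Krein's theory of the central stability zone, see \cite{krein,yak,canvil}, and the quantity $J$ below is Krein's indefinite form. What we contribute is the direct Fourier proof of these lemmas, the resulting shortcut to the theorem, and Section \ref{sec:coupling}.

\section{The double synchronous resonance in the conservative model}\label{sec:cons}

In this section $\delta=0$. We write $\langle y,z\rangle=\sum y_j\bar z_j$ and $|y|^2=\langle y,y\rangle$. For a matrix, $\|\cdot\|$ is the largest sum of the absolute values of the entries in a row. It bounds the moduli of the eigenvalues, so for a real symmetric matrix it also bounds the Euclidean operator norm.

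\subsection{Existence and uniqueness of the odd $2\pi$-periodic solution}\label{sub:exist}

Consider the symmetric matrix
\begin{equation}\label{Atilde}
\tilde A(t,\Theta)=\mathcal C^{-1/2}\,\partial_\Theta F(t,\Theta)\,\mathcal C^{-1/2}
=\rho^3\big(\diag(\lambda_1\cos\Theta_1,\lambda_2\cos\Theta_2)+B\big),
\end{equation}
where
\[
B_{jk}=\rho^2\sum_\Xi\frac{m_jm_k}{\sqrt{\mathcal C_j\mathcal C_k}}\,\Lm\cos(m_1\Theta_1+m_2\Theta_2).
\]
Since $\rho\le1/(1-e)$, we have $|B_{j1}|+|B_{j2}|\le\beta_j$, and hence $\|\tilde A\|\le L$ for all $(t,\Theta)$.

\begin{theorem}\label{th:unique}
If $L<1$, the conservative model has exactly one odd $2\pi$-periodic solution $\Theta^*(t)$.
\end{theorem}

\begin{proof}
The function $F$ is $2\pi$-periodic in $t$ and $F(-t,-\Theta)=-F(t,\Theta)$. By reflection, the odd $2\pi$-periodic solutions correspond to the solutions on $[0,\pi]$ that vanish at both ends. In the variable $y=\mathcal C^{1/2}\Theta$ the equation reads $-\ddot y=g(t,y)$, where $\partial_yg=\tilde A$. Thus $g$ is $L$-Lipschitz in $y$. The inverse $S$ of $-d^2/dt^2$ with Dirichlet conditions sends $\sin nt$ to $n^{-2}\sin nt$, so it has norm $1$ in $L^2(0,\pi)$. Therefore $y\mapsto Sg(\cdot,y)$ is a contraction of $L^2((0,\pi),\mathds R^2)$. Its fixed points are exactly the solutions of the Dirichlet problem.
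\end{proof}

In the variable $y$, the variational equation at $\Theta^*$ is
\begin{equation}\label{hill}
\ddot y+A(t)y=0,
\end{equation}
with $A(t)=\tilde A(t,\Theta^*(t))$.

\begin{lemma}\label{lem:bounds}
Assume \eqref{H1}--\eqref{H3}. Then $L<1/\pi^2$, $|\Theta_j^*(t)|<\pi/32$, and $A(t)$ is positive definite. In particular, the eigenvalues of $A(t)$ lie in $(0,1/4)$.
\end{lemma}

\begin{proof}
By \eqref{H3} we have $\beta_j<\min\{\lambda_1,\lambda_2\}$, so \eqref{H1} gives $L<(\lambda_1+\lambda_2)/(1-e)^3<1/\pi^2$. By \eqref{kepler} and \eqref{F}, $|\ddot\Theta_j^*|\le M$. The functions $\frac M2t(\pi-t)\pm\Theta_j^*(t)$ are then concave and vanish at $0$ and $\pi$, whence $|\Theta_j^*|\le\pi^2M/8$. Now \eqref{H2} gives $|\Theta_j^*|<\pi/32$ and $\cos\Theta_j^*\ge\cos(2\pi^2M)>0$. By \eqref{H3}, both numbers $\lambda_j\cos\Theta_j^*$ exceed $\|B\|$, so \eqref{Atilde} is positive definite.
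\end{proof}

\subsection{Absence of real multipliers}\label{sub:real}

A \textit{Floquet solution} of a linear $2\pi$-periodic system is a complex solution $y\not\equiv0$ such that $y(t+2\pi)=\mu y(t)$. The numbers $\mu$ that occur are the multipliers. Write $\mu=\exp(2\pi s)$, with $s=\sigma+i\omega$ and $|\omega|\le1/2$. Then $p(t)=\exp(-st)y(t)$ is $2\pi$-periodic. We denote its vector Fourier coefficients by $c_n$ and put $\omega_n=\omega+n$, for $n\in\mathds Z$.

\begin{lemma}\label{lem:parseval}
Let $A(t)$ be any continuous, $2\pi$-periodic, real symmetric matrix with eigenvalues in $(0,1/4)$. Then every Floquet solution of \eqref{hill} satisfies
\begin{equation}\label{key}
\sum_{n}\omega_n^2\left(\omega_n^2-\tfrac14\right)|c_n|^2<0.
\end{equation}
In particular, no multiplier is real.
\end{lemma}

\begin{proof}
The equation says that $Ap=-(d/dt+s)^2p$, so the Fourier coefficients of $Ap$ are $-(\sigma+i\omega_n)^2c_n$. The hypothesis on the eigenvalues gives $|Ap|^2<\frac14\langle Ap,p\rangle$ wherever $p(t)\ne0$. We integrate over a period, apply Parseval's identity and take real parts:
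\[
\sum_n(\omega_n^2+\sigma^2)^2|c_n|^2<\frac14\sum_n(\omega_n^2-\sigma^2)|c_n|^2 .
\]
Dropping $\sigma^2$ on both sides gives \eqref{key}. If $\mu$ were real, every $\omega_n$ would belong to $\frac12\mathds Z$, and no term of \eqref{key} would be negative.
\end{proof}

\subsection{Linear stability of the solution}\label{sub:linear}

This subsection is not used in the proof of the main theorem. For a solution of \eqref{hill}, put $J=\im\langle\dot y,y\rangle$. It is constant, because $\dot J=-\im\langle Ay,y\rangle=0$.

\begin{lemma}\label{lem:J}
Under the hypotheses of Lemma \ref{lem:parseval}, every Floquet solution has $J\ne0$ and $|\mu|=1$.
\end{lemma}

\begin{proof}
Suppose that $J=0$. The mean value of $\exp(-2\sigma t)J=\im\langle\dot p+sp,p\rangle$ is $\sum\omega_n|c_n|^2$, so this sum vanishes. Since $n\omega_n\ge0$, for every integer $n$ we have
\[
\omega_n^2\left(\omega_n^2-\tfrac14\right)+\left(\tfrac\omega4-\omega^3\right)\omega_n
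=n\omega_n\left[3\left(\omega+\tfrac n2\right)^2+\tfrac{n^2-1}4\right]\ge0 .
\]
Multiplying by $|c_n|^2$ and summing, we contradict \eqref{key}. Thus $J\ne0$, and $J(2\pi)=|\mu|^2J(0)$ gives $|\mu|=1$.
\end{proof}

\begin{remark}\label{rem:limit}
Suppose that the coefficients of a sequence of linear periodic systems of second order converge in $L^1(0,2\pi)$. Choose a Floquet solution of each, with initial data of norm $1$. Then a subsequence converges in $C^1[0,2\pi]$ to a Floquet solution of the limit system. Indeed, the fundamental matrices converge uniformly by Gronwall's inequality, and a limit of unit eigenvectors of the monodromy matrices is an eigenvector of their limit.
\end{remark}

Equation \eqref{hill} is \textit{strongly stable} if it is stable and remains so under all real symmetric $2\pi$-periodic perturbations of $A$ that are small in $L^1(0,2\pi)$.

\begin{theorem}\label{th:linear}
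Assume \eqref{H1}--\eqref{H3}. Then the variational equation at $\Theta^*$ is strongly stable.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:bounds} and \ref{lem:J} and Remark \ref{rem:limit}, all Floquet solutions of a sufficiently small perturbation have $J\ne0$, and hence $|\mu|=1$. It remains to exclude Jordan blocks of the monodromy matrix. Such a block would give a Floquet solution $y$ and a solution $z$ with $z(t+2\pi)=\mu z(t)+y(t)$. The function $W=\langle\dot y,z\rangle-\langle y,\dot z\rangle$ is constant, but $W(2\pi)=W(0)+2i\mu J$. This is a contradiction.
\end{proof}

\section{The synchronous resonance in the dissipative regime}\label{sec:dis}

We can now prove the main theorem. In item iii) we spell out the order of the choices made in the proof of \cite[Theorem 3]{mis}: first small $\delta_j>0$, then small coupling. Theorem \ref{th:all} will show that, for two ellipsoids, this order is immaterial.

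\begin{theorem}\label{th:main}
Assume \eqref{H1}--\eqref{H3}. There is a function $\Psi^*(t,\delta)$, analytic for $t\in\mathds R$ and $\delta$ near $0$, with the following properties.
\begin{enumerate}
\item[i)] $\Psi^*(t,0)=\Theta^*(t)$.
\item[ii)] $\Psi^*(\cdot,\delta)$ is a $2\pi$-periodic solution of \eqref{model}.
\item[iii)] There is $\bar\delta>0$, independent of $\bL$, such that for each $\delta\in(0,\bar\delta)^2$ the solution $\Psi^*(\cdot,\delta)$ is defined and asymptotically stable for all sufficiently small $\bL$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:bounds} and \ref{lem:parseval}, no multiplier of $\Theta^*$ is real. In particular $1$ is not a multiplier, and (F1) gives i) and ii).

For iii), we apply the same argument at $(\delta,\bL)=(0,0)$, treating both $\delta$ and $\bL$ as parameters. We obtain an analytic family $\Psi(t,\delta,\bL)$ of periodic solutions, for $|\delta_j|<\bar\delta$ and small $\bL$. Local uniqueness gives $\Psi(t,0,\bL)=-\Psi(-t,0,\bL)$. By Theorem \ref{th:unique} this odd solution is $\Theta^*$, so the family is the continuation $\Psi^*$. Multipliers depend continuously on the parameters. After reducing $\bar\delta$, none of them is real for $\bL=0$ and $|\delta_j|<\bar\delta$.

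Fix $\delta\in(0,\bar\delta)^2$. For $\bL=0$ the variational equation splits into the two real scalar equations
\[
\ddot y_j+\delta_jD(t)\,\dot y_j+\lambda_j\rho(t)^3\cos\Psi_j(t,\delta,0)\,y_j=0,\qquad j=1,2.
\]
The multipliers of each one are not real, so they form a conjugate pair $\mu_j,\bar\mu_j$. By Liouville's formula,
\[
|\mu_j|^2=\exp\left(-\delta_j\int_0^{2\pi}D(t)\,dt\right)<1 .
\]
By continuity, all four multipliers stay inside the unit disk for small $\bL$, and (F2) applies.
\end{proof}

\section{A complement: capture without weak coupling}\label{sec:coupling}

This section goes beyond the theorem of \cite{mis}. So far the numbers $\Lm$ have been unrelated to each other. For two triaxial ellipsoids, their definitions in \cite[Section 2.2]{mis} give $3\Lambda_1^1=35\Lambda_1^{-1}>0$, and in particular
\begin{equation}\label{ratio}
\Lambda_1^1>2\Lambda_1^{-1}.
\end{equation}
We will see that this makes any further smallness of $\bL$ unnecessary.

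Split $J=J_1+J_2$, with $J_j=\im(\dot y_j\bar y_j)$. The friction in the body $j$ contributes the term $-\delta_jDJ_j$ to $\dot J$. Hence $|J|$ decreases, whatever the ratio of $\delta_1$ to $\delta_2$, if $J_1$ and $J_2$ have the same sign. The next lemma establishes this sign property. Its proof uses the familiar reduction of a Floquet problem to the values of the solution at the ends of a period, see \cite{macmei,boltre}. A related splitting of the invariant between two degrees of freedom is used in accelerator optics \cite{edwten}.

\begin{lemma}\label{lem:signs}
Let $A(t)$ be a continuous, $2\pi$-periodic, real symmetric and positive definite $2\times2$ matrix, with $A_{12}(t)>0$ and $\|A(t)\|<1/\pi^2$. Then every Floquet solution of \eqref{hill} satisfies $J_1(t)J_2(t)>0$ for all $t$.
\end{lemma}

\begin{proof}
\textit{Step 1: choice of the origin.} By Lemmas \ref{lem:parseval} and \ref{lem:J}, we have $\im\mu\ne0$, $|\mu|=1$ and $J\ne0$. Thus $J_1$ is periodic. The product $J_1J_2=J_1(J-J_1)$ is a concave function of $J_1$, so it attains its minimum at an extremum of $J_1$. We translate time so that this happens at $t=0$. There, $\dot J_1=-A_{12}\im(y_2\bar y_1)$ vanishes. After multiplying $y$ by a constant of modulus $1$, the vector $v=y(0)$ is real. It is not zero, because $J\ne0$.

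\textit{Step 2: boundary values.} Let $\ell_0=1-t/(2\pi)$ and $\ell_1=t/(2\pi)$. Let $G$ be the inverse of $-d^2/dt^2$ with Dirichlet conditions on $[0,2\pi]$. It preserves positivity, and
\[
G\ell_k=\tfrac{2\pi^2}{3}(\ell_k-\ell_k^3)\le\tfrac{2\pi^2}{3}\ell_k,\qquad k=0,1.
\]
All entries of $A$ are positive. Hence the matrices $(GA)^n(\ell_k\id)$ have nonnegative entries and row sums at most $(2/3)^n\ell_k$. Their sum over $n\ge0$ is a matrix solution $X_k=\ell_k\id+G(AX_k)$ of \eqref{hill}. It has the boundary values of $\ell_k\id$, nonnegative entries, and diagonal entries between $\ell_k$ and $3\ell_k$. In the same way, $\ddot\phi+A_{22}\phi=0$ has solutions $\phi_k$ with the boundary values of $\ell_k$ and $\ell_k\le\phi_k\le3\ell_k$. Define
\[
N=\dot X_1(0)=\frac{\id}{2\pi}+\int_0^{2\pi}\ell_0AX_1\,dt,\qquad K=\dot X_1(2\pi)-\dot X_0(0).
\]
All entries of $N$ are positive. Since $\dot X_0^{\mathsf T}X_1-X_0^{\mathsf T}\dot X_1$ is constant, $\dot X_0(2\pi)=-N^{\mathsf T}$. So, for $|\nu|=1$, the solution $x=(X_0+\nu X_1)\xi$ satisfies
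\begin{equation}\label{jump}
\bar\nu\dot x(2\pi)-\dot x(0)=(K-\nu N-\bar\nu N^{\mathsf T})\xi .
\end{equation}

The columns of $X_0$ and $X_1$ form a basis of solutions, so $y=(X_0+\mu X_1)v$. For this solution the left side of \eqref{jump} is zero. The imaginary part gives $(N-N^{\mathsf T})v=0$. A singular antisymmetric $2\times2$ matrix vanishes, so $N=N^{\mathsf T}$. With $E=K+N$ and $\gamma=1+2\re\mu$, we arrive at
\begin{equation}\label{pencil}
Ev=\gamma Nv,\qquad J_j(0)=(\im\mu)\,v_j(Nv)_j .
\end{equation}

\textit{Step 3: the signs of $E$.} Take $\nu=\exp(2\pi i/3)$ and $\xi=(1,0)^{\mathsf T}$ in \eqref{jump}. The right side is then the first column of $E$. The function $\exp(-it/3)x$ has equal values at $0$ and $2\pi$, so Parseval's identity gives $\int|\dot x|^2\ge\frac19\int|x|^2$. Since $1/9>1/\pi^2$,
\[
E_{11}=\big[\langle\dot x,x\rangle\big]_0^{2\pi}=\int_0^{2\pi}\big(|\dot x|^2-\langle Ax,x\rangle\big)\,dt>0 .
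\]
Next let $\phi=\phi_0+\bar\nu\phi_1$. Since $x_2$ vanishes at both ends and $E$ is real,
\[
E_{21}=\big[\dot x_2\phi-x_2\dot\phi\big]_0^{2\pi}=-\int_0^{2\pi}A_{12}\re(x_1\phi)\,dt .
\]
Here $x_1=\psi_0+\nu\psi_1$, with $\psi_k=(X_k)_{11}$. On $(0,2\pi)$, put $h=\sqrt{\psi_0\psi_1\phi_0\phi_1}$ and $\kappa=\sqrt{\psi_0\phi_1/(\psi_1\phi_0)}$. The bounds of Step 2 give $\kappa\in[1/3,3]$, so
\[
\re(x_1\phi)=\psi_0\phi_0+\psi_1\phi_1-\tfrac12(\kappa+\kappa^{-1})h\ge2h-\tfrac53h>0 .
\]
Thus $E_{11}>0>E_{21}$. Exchanging the two components gives $E_{22}>0>E_{12}$.

\textit{Step 4: conclusion.} If $v_1v_2=0$, the components of $Ev$ have opposite signs and those of $Nv$ have the same sign, which contradicts \eqref{pencil}. If $v_1v_2>0$, both numbers $v_j(Nv)_j$ are positive. If $v_1v_2<0$, both numbers $\gamma v_j(Nv)_j=v_j(Ev)_j$ are positive. In either case, \eqref{pencil} gives $J_1(0)J_2(0)>0$.
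\end{proof}

\begin{theorem}\label{th:all}
Assume \eqref{H1}--\eqref{H3} and \eqref{ratio}. Then $\Psi^*(\cdot,\delta)$ is asymptotically stable for every sufficiently small $\delta\ne0$ with $\delta_1,\delta_2\ge0$.
\end{theorem}

\begin{proof}
Since $|\Theta_j^*|<\pi/32$, condition \eqref{ratio} gives
\[
A_{12}=\frac{2\rho^5}{\sqrt{\mathcal C_1\mathcal C_2}}\left(\Lambda_1^1\cos(\Theta_1^*+\Theta_2^*)-\Lambda_1^{-1}\cos(\Theta_1^*-\Theta_2^*)\right)>0 .
\]
By Lemma \ref{lem:bounds}, we may apply Lemma \ref{lem:signs} to the variational equation at $\Theta^*$. The variational equation at $\Psi^*$ is
\[
\ddot y+D(t)\diag(\delta)\,\dot y+\tilde A(t,\Psi^*(t,\delta))\,y=0 .
\]
For small $\delta$, all its Floquet solutions satisfy $J_1J_2>0$ on $[0,2\pi]$. Otherwise Remark \ref{rem:limit}, applied along a sequence $\delta\to0$, would contradict Lemma \ref{lem:signs}. Replacing $y$ by $\bar y$ if necessary, we have $J_1,J_2>0$ on that interval. Since $\tilde A$ is real and symmetric,
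\[
\dot J=-D(t)(\delta_1J_1+\delta_2J_2)<0 .
\]
Hence $0<|\mu|^2J(0)=J(2\pi)<J(0)$. So $|\mu|<1$, and (F2) applies.
\end{proof}

\section{Discussion}\label{sec:discussion}

Once the conservative solution is found, the capture theorem depends on a single property of it: none of its multipliers is real. Strong stability comes from the same inequality \eqref{key}, but it is not needed for capture. The stability test used in \cite{mis} only asks for integral conditions on $A(t)$. However, \eqref{H1}--\eqref{H3} control $A(t)$ at every instant, and this is why Parseval's identity is enough.

According to \cite[Section 5]{mis}, the Pluto-Charon system satisfies \eqref{H1}--\eqref{H3}. Theorem \ref{th:all} therefore applies to it with its actual eccentricity and coupling, for all sufficiently weak tides. We have not estimated how weak the tides must be.

\end{document}
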